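\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title[Big wreath products over locally compact groups]
{Generalized regular representations of big wreath products over locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
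\keywords{Wreath products, the infinite symmetric group, locally compact groups, discrete series, generalized regular representations, $z$-measures}

\begin{abstract}
Let $G$ be a second countable locally compact group, and let $G_\infty=G\sim S(\infty)$ be its wreath product with the infinite symmetric group. For finite $G$, and later for compact $G$, Strahov constructed generalized regular representations of $G_\infty\times G_\infty$ and described their spectral measures. We remove the compactness assumption. The group $G$ need not be unimodular or of type I.

We consider all inductive limits of the two-sided regular representations of $G\sim S(n)$ along embeddings which are exchangeable and lie over the canonical projections of the symmetric groups. Strahov's representations are of this kind. We prove that the spectral measure of any such limit is a mixture of products of spectral $z$-measures, with one factor for each discrete series representation of $G$. We decompose every limit into irreducible representations, and the decomposition is multiplicity free. Under a nondegeneracy condition weaker than cyclicity of the distinguished vector, we also classify the embeddings and decide when two limits are equivalent.
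\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries and formulation of the problem}
Harmonic analysis on the infinite symmetric group starts from the representations $T_z$ of Kerov, Olshanski and Vershik \cite{KOV}. These are reducible deformations of the irreducible two-sided regular representation of $S(\infty)$. Each $T_z$ has a distinguished vector, whose spectral measure $P_z$ lives on the Thoma set
$$
\Omega=\Big\{(\alpha,\beta):\ \alpha_1\geq\alpha_2\geq\ldots\geq0,\ \beta_1\geq\beta_2\geq\ldots\geq0,\ \sum_i(\alpha_i+\beta_i)\leq1\Big\}.
$$
Strahov carried this theory over to $G_\infty=G\sim S(\infty)$, first for finite $G$ in \cite{S1} and then for compact $G$ in \cite{S2}. The main result of \cite{S1} describes the spectral measure of the distinguished vector: one takes independent random points of $\Omega$, one for each irreducible representation of $G$, distributed according to spectral $z$-measures, and rescales them by a Dirichlet random vector.

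In this paper $G$ is an arbitrary second countable locally compact group. We regard $G_n=G^n\rtimes S(n)$ as a group of monomial matrices, so that $((g_1,\ldots,g_n),s)$ has the entry $g_i$ in row $i$ and column $s^{-1}(i)$.

Strahov's construction uses central probability measures of Ewens type, which exist only for compact $G$. Indeed, conjugation by $(g,e)$ takes $((g_1,g_2),(12))$ to $((gg_1,g_2g^{-1}),(12))$, so a central probability measure charging the coset of $(12)$ produces a finite Haar measure on $G$. But his representations are also inductive limits of regular representations \cite[Theorem 6.3]{S1}, and this description can be extended.

Put $\Gamma_n=G_n\times G_n$, $K_n=\diag S(n)\subset\Gamma_n$, $\Gamma=\bigcup\Gamma_n$ and $K=\bigcup K_n$. Let $H_n=L^2(G_n)$, taken with respect to left Haar measure on $G^n$ times counting measure on $S(n)$, and let $H_0=\C$. The group $\Gamma_n$ acts by
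$$
(\Reg^n(u,v)f)(w)=\Delta(v)^{1/2}f(u^{-1}wv),
$$
where $\Delta$ is the modular function. Let $H_n(s)$ be the subspace of functions supported on the coset $G^ns$. Recall that the preimage of $s$ under the canonical projection $S(n+1)\to S(n)$ consists of $s$ and the permutations $(i,n+1)s$, $1\leq i\leq n$.

\begin{defn}\label{DefChain}
A \emph{chain} is a sequence of isometries $L_n:H_n\to H_{n+1}$, $n\geq0$, with the following properties.
\begin{enumerate}
\item[(a)] \emph{Equivariance:} $L_n$ commutes with $\Gamma_n$.
\item[(b)] \emph{Locality:} $L_nH_n(s)\subset H_{n+1}(s)\oplus\bigoplus_{i=1}^nH_{n+1}((i,n+1)s)$.
\item[(c)] \emph{Exchangeability:} the transposition $(n+1,n+2)\in K_{n+2}$ fixes every vector of $L_{n+1}L_nH_n$.
\end{enumerate}
The inductive limit $T$ of the representations $\Reg^n$ along a chain is called a \emph{generalized regular representation} of $\Gamma$. Its \emph{distinguished vector} $\zeta_0$ is the image of $1\in H_0$. The chain is \emph{full} if, for every $n$, no nonzero central projection of the von Neumann algebra of left translations by $G^n$ annihilates $\zeta_0\in H_n$.
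\end{defn}

By (c), the vector $\zeta_0$ is $K$-invariant. A chain for which $\zeta_0$ is cyclic is full. The embeddings behind the representations of \cite{KOV,S1,S2} are chains (Example \ref{ExCompact}). Our problem is to find the chains for a general $G$, and to decompose their limits.

\subsection{Summary of results}
\subsubsection{The parameters}
Let $L^2(G)=\int_X^\oplus E_x\,m(dx)$ be the central decomposition. For a group of type I this is the Plancherel decomposition. Let $X_d\subset X$ be the discrete series, that is, the countable set of classes of irreducible subrepresentations of the left regular representation. To every chain we attach a triple $(Q,a,b)$, where
\begin{itemize}
\item $Q$ is the law of a random probability measure $\delta$ on $X$;
\item $a$ assigns a number $a_y\in\C\cup\{\infty\}$ to each $y\in X_d$;
\item $b$ is a measurable field of unit vectors $b_x\in E_x$.
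\end{itemize}
A full chain is determined up to isomorphism by its triple. The triples of full chains are exactly those for which $\int\delta^{n}\,Q(d\delta)$ is equivalent to $m^n$ for all $n$ (Theorem \ref{ThmChains}).

\subsubsection{The spectral measures}
In Section \ref{SecSph} we define irreducible representations $T^{\omega,b}$ of $\Gamma$ by an explicit formula for their spherical functions. Here $\omega=(\delta,(\alpha^y,\beta^y)_{y\in X_d})$ is a point of a generalized Thoma set $\Omega(G)$. Our main result, Theorem \ref{ThmMain}, says that \emph{for every $G$ and every chain} the spectral measure of $\zeta_0$ is the law of the point $\omega$ given by
\begin{equation}\label{EqIntro}
\delta\sim Q,\qquad(\alpha^y,\beta^y)=\delta(\{y\})\,\omega_y,\qquad\omega_y\sim P_{a_y},
\end{equation}
where $\delta$ and all the $\omega_y$ are independent. Strahov's theorem is the case in which $G$ is compact, the $b_y$ are the irreducible characters, and $Q$ is a Dirichlet law. Thus the $z$-measures are forced by the conditions (a)--(c).

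\subsubsection{Decomposition into irreducible components}
The vector $\zeta_0$ need not be cyclic, so (\ref{EqIntro}) alone does not describe $T$. For full chains Theorem \ref{ThmMain} gives the spectral type of the whole representation. Two such representations are equivalent if and only if $Q$ and $Q'$ are equivalent measures, $a'_y\in\{a_y,\bar a_y\}$ for all $y$, and $\C b_x=\C b'_x$ almost everywhere (Theorem \ref{ThmEquiv}).

Theorem \ref{ThmGeneral} decomposes the limit of an arbitrary chain. The decomposition is again multiplicity free and governed by $z$-measures, but non-spherical components may appear. We do not give a list of the non-full chains up to isomorphism.

\subsubsection{Correlation functions}
For every $G$ there are full chains of Dirichlet type. Their lifted point processes are determinantal on $X_d\times(\R\setminus\{0\})$, with a block diagonal Whittaker kernel (Theorem \ref{ThmProcess}).

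\subsubsection{Examples}
The group $SL(2,\R)$ has infinitely many parameters $a_y$, and its principal series enters only through $\delta$ and $b$. For the connected $ax+b$ group, $X=X_d$ consists of two points. For $\R^n$, $SL(2,\C)$ and every infinite discrete group, $X_d$ is empty, so no chain produces Thoma parameters. For the trivial group, the chains of \cite{KOV} are the only ones up to isomorphism.

\subsection{Remarks on related works}
\subsubsection{}
The closest works are \cite{S1,S2}. They compute the expansion of the character of $\zeta_0$ in irreducible characters of $G_n$. We work instead with intertwining operators, which make sense for all $G$. The facts about $S(\infty)$ that we need are due to Kerov, Olshanski and Vershik \cite{KOV} and to Borodin and Olshanski \cite{B,BO}. They are stated in Sections \ref{SecKOV} and \ref{SecProcess}. The argument of Lemma \ref{LemAbelian} also comes from \cite{KOV}.

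\subsubsection{}
For the extreme characters of $G_\infty$ with $G$ compact, see Hora and Hirai \cite{HH}. Our spherical functions refer to $\diag S(\infty)$ rather than $\diag G_\infty$, and in general they do not come from characters. Their restrictions to one copy of $G_\infty$ are among the $S(\infty)$-central states classified by Dudko and Nessonov \cite{DN}. We do not use that classification. Deducing irreducibility from multiplicativity is a standard device, see \cite{O1,DN}. The projections in Section \ref{SecGeneral} are borrowed from the theory of tame representations of Lieberman \cite{L} and Olshanski \cite{O1}.

\section{The two-sided regular representation of $G_n$}

\subsection{The space of colours}
We use the standard theory of direct integrals \cite{D1,D2}. Let $\lambda$ and $\rho$ be the left and right regular representations of $G$ in $E=L^2(G)$. The commutation theorem, valid for all locally compact groups, states that $\lambda(G)'=\rho(G)''$. Diagonalizing the common centre of the two algebras, we get
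$$
E=\int_X^\oplus E_x\,m(dx),
$$
where $m$ is a probability measure on a standard Borel space $X$. We call the points of $X$ \emph{colours}. The algebras $\lambda_x(G)''$ and $\rho_x(G)''$ are factors and are commutants of each other, so $G\times G$ acts irreducibly in $E_x$.

Fix a countable algebra of sets generating the Borel structure of $X$. The indicator of each of these sets is a strong limit of a bounded sequence in $\lambda(C^*(G))$. Along a subsequence the convergence holds in almost every fibre. We remove the exceptional null set, so that it holds in \emph{every} fibre. This has the following consequence.
\begin{enumerate}
\item[(C)] For every finite measure $\mu$ on $X$, the diagonal operators in $\int^\oplus E_x\,\mu(dx)$ belong to the von Neumann algebra of the left action of $G$. Hence $G\times G$ generates the algebra of all decomposable operators.
\end{enumerate}

The set $X_d$ consists of the atoms $y$ of $m$ for which $\lambda_y(G)''$ is of type I. For such $y$ we have $E_y=V_y\otimes W_y$, where the left copy of $G$ acts in $V_y$ by an irreducible representation $\pi_y$, and the right copy acts irreducibly in $W_y$.

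\subsection{The fibres of $H_n$}
The space $H_n(s)$ is a tensor product of $n$ copies of $E$, one for each matrix entry. Decomposing according to the colour $x_i$ of the entry in row $i$, we obtain
$$
H_n=\int_{X^n}^\oplus H_\bx\,m^n(d\bx),\qquad H_\bx=\bigoplus_{s\in S(n)}H_\bx(s),
$$
where each $H_\bx(s)$ is a copy of $E_\bx=E_{x_1}\otimes\ldots\otimes E_{x_n}$. Put
$$
D_n=G^n\times G^n,\qquad\Gamma_n^0=G^n\times G_n,\qquad D=\bigcup D_n,\qquad\Gamma^0=\bigcup\Gamma^0_n .
$$
Then $\Gamma_n=\Gamma^0_n\rtimes K_n$. The group $\Gamma_n^0$ is generated by $D_n$ and the permutations of columns, and it preserves each $H_\bx$. An element $\sigma\in K_n$ relabels both rows and columns, and maps $H_\bx$ to $H_{\sigma\bx}$.

If an entry has colour $y\in X_d$, we attach the factor $V_y$ to its row and the factor $W_y$ to its column. Set $N_y(\bx)=\{i:x_i=y\}$ for $y\in X_d$, and $N_y(\bx)=\emptyset$ for other $y$. Put $k_y(\bx)=|N_y(\bx)|$ and $S_\bx=\prod_yS(N_y(\bx))$. For $s\in S_\bx$, row $i$ and column $i$ have the same colour. Pairing the factors attached to them gives
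\begin{equation}\label{EqCirc}
H_\bx^\circ:=\bigoplus_{s\in S_\bx}H_\bx(s)=E_\bx\otimes\ell^2(S_\bx).
\end{equation}
Here $D_n$ acts on $E_\bx$ only. A column permutation from $S_\bx$ permutes the factors $W_y$ of $E_\bx$ and acts on $\ell^2(S_\bx)$ by right translation. The translates of $H^\circ_\bx$ by column permutations, indexed by the cosets of $S_\bx$, are pairwise orthogonal and span $H_\bx$.

\subsection{Insertion operators}
Write $\bx y$ for the word $\bx$ followed by $y$. For $v\in E_y$ let $C_0(v):H_\bx\to H_{\bx y}$ be the operator which adds the factor $v$ in position $(n+1,n+1)$. For $i\in N_y(\bx)$ define
$$
C_i(v):H_\bx(s)\to H_{\bx y}((i,n+1)s)
$$
as tensor multiplication by $v\in V_y\otimes W_y$. The new factors are attached to row $n+1$ and column $n+1$, and the old ones stay with their rows and columns. These operators commute with $\Gamma_n^0$, and $C_i(v)^*C_j(v')$ equals $\langle v',v\rangle$ if $i=j$ and $0$ otherwise. In terms of (\ref{EqCirc}),
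\begin{equation}\label{EqIns}
C_0(v)(\xi\otimes f)=\xi\otimes v\otimes f,\qquad C_i(v)(\xi\otimes f)=\xi\otimes v\otimes(i,n+1)f .
\end{equation}
We put $J(v)=\sum_{i\in N_y(\bx)}C_i(v)$. On the last factor in (\ref{EqIns}) it acts as a Jucys--Murphy element.

\section{Classification of chains}

\subsection{Local intertwining operators}
\begin{lem}\label{LemLocal}
An isometry $L_n$ satisfies conditions \textup{(a)} and \textup{(b)} of Definition \ref{DefChain} if and only if
$$
(L_nf)(\bx y)=U(\bx,y)f(\bx),\qquad U(\bx,y)=C_0(A(\bx,y))+J(B(\bx,y)),
$$
where the vectors $A(\bx,y),B(\bx,y)\in E_y$ are measurable and symmetric in $\bx$, and $B(\bx,y)=0$ if $k_y(\bx)=0$. In this case
$$
q(\bx,y):=U(\bx,y)^*U(\bx,y)=\|A(\bx,y)\|^2+k_y(\bx)\|B(\bx,y)\|^2
$$
satisfies $\int q(\bx,y)\,m(dy)=1$ for almost all $\bx$.
\end{lem}

\begin{proof}
We first find the bounded operators $R:E\to E\otimes E$ which intertwine $\lambda(g)\rho(h)$ with $\lambda(g)\otimes\rho(h)$. They satisfy $Rc=(c\otimes1)R$ for $c\in\lambda(G)''$, and $Rc=(1\otimes c)R$ for $c\in\rho(G)''$. Both identities apply to diagonal operators $c$. Therefore the range of $R$ is supported on the diagonal of $X\times X$. Up to a null set, the diagonal consists of the points $(y,y)$ with $y$ an atom. So $R$ vanishes on the nonatomic part of $E$, and maps $E_y$ to $E_y\otimes E_y$ for every atom $y$.

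If $R$ is nonzero on $E_y$, then $RE_y$ is an irreducible subrepresentation. The factor $\lambda_y(G)''\,\bar\otimes\,\rho_y(G)''$ is then of type I, whence $y\in X_d$. By Schur's lemma, $R$ maps $V_y\otimes W_y$ to $V_y\otimes(W_y\otimes V_y)\otimes W_y$ by inserting a fixed vector in the middle.

By locality, the restriction of $L_n$ to $H_n(e)=E^{\otimes n}$ has components only in $H_{n+1}(e)$ and in the spaces $H_{n+1}((i,n+1))$. Each component commutes with $D_n$. The commutant of $D_n$ in $E^{\otimes n}$ is $L^\infty(X^n)$, so the first component is tensor multiplication by a vector $A(\bx,\cdot)\in E$. In the same way, the component in $H_{n+1}((i,n+1))$ is a measurable function of $(x_j)_{j\ne i}$ whose values are operators $R$ as above, applied to the $i$th factor. It is thus $C_i(B_i(\bx))$ with $B_i(\bx)\in E_{x_i}$ if $x_i\in X_d$, and zero otherwise.

Equivariance under $K_n$ gives $A(\sigma\bx,y)=A(\bx,y)$ and $B_{\sigma(i)}(\sigma\bx)=B_i(\bx)$. Hence $B_i(\bx)=B(\bx,x_i)$ with $B$ symmetric in $\bx$. Equivariance under column permutations extends the formula from $H_n(e)$ to $H_n$. The remaining assertions follow from the properties of the $C_i$.
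\end{proof}

\subsection{The exchange relations}
Let $\tau=(n+1,n+2)\in K_{n+2}$. Condition (c) says that almost everywhere
\begin{equation}\label{EqExch}
\tau\,U(\bx y,y')\,U(\bx,y)=U(\bx y',y)\,U(\bx,y').
\end{equation}
Given $a:X_d\to\C\cup\{\infty\}$ and a measurable field $b$ of unit vectors, define the \emph{standard isometries}
\begin{equation}\label{EqStd}
I(\bx,y)=\frac{a_yC_0(b_y)+J(b_y)}{\sqrt{|a_y|^2+k_y(\bx)}} .
\end{equation}
We agree that $I(\bx,y)=C_0(b_y)$ if $y\notin X_d$, if $a_y=\infty$, or if the denominator vanishes. A nonzero multiple of $I(\bx,y)$ determines the line $\C b_y$. If $k_y(\bx)\geq1$, it also determines $a_y$.

\begin{lem}\label{LemExch}
The standard isometries satisfy \textup{(\ref{EqExch})}. Conversely, suppose that \textup{(\ref{EqExch})} holds at $(\bx,y,y')$ and that its two sides are nonzero.
\begin{enumerate}
\item[(i)] If $y\ne y'$, then the pairs $(A,B)$ at $(\bx,y)$ and at $(\bx y',y)$ are proportional.
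\item[(ii)] If $y=y'$, then $U(\bx,y)$ and $U(\bx y,y)$ are multiples of standard isometries with the same parameters $a_y,b_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\neq y'$. For $v\in E_y$ and $v'\in E_{y'}$ we have $\tau C_j(v')C_i(v)=C_i(v)C_j(v')$, and different pairs $(i,j)$ give orthogonal ranges. With $u=(A,B)$, relation (\ref{EqExch}) is therefore equivalent to
$$
u(\bx,y)\otimes u(\bx y,y')=u(\bx y',y)\otimes u(\bx,y').
$$
This implies (i). It holds for the standard isometries because $k_y(\bx y')=k_y(\bx)$.

Let $y=y'$ and $k=k_y(\bx)$. Write $(A,B)$ and $(A',B')$ for the pairs at $(\bx,y)$ and $(\bx y,y)$. Put $J_l=\sum_{i\in N_y(\bx)}(i,n+l)$ for $l=1,2$. By (\ref{EqIns}), the operator $U(\bx y,y)U(\bx,y)$ acts on $H_\bx(e)$ as tensor multiplication by
$$
A\otimes A'\otimes1+B\otimes A'\otimes J_1+A\otimes B'\otimes(J_2+\tau)+B\otimes B'\otimes(J_2+\tau)J_1 .
$$
The transposition $\tau$ flips the first two factors and conjugates the third. The elements $1$, $\tau$, $J_1$, $J_2$ and $(J_2+\tau)J_1$ have disjoint supports. Conjugation by $\tau$ exchanges $J_1$ and $J_2$ and fixes the other three. Hence (\ref{EqExch}) is equivalent to the following conditions: $A\otimes A'$ and $A\otimes B'$ are symmetric and, if $k\geq1$,
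$$
B\otimes B'=B'\otimes B,\qquad A'\otimes B=A\otimes B'.
$$
The standard isometries satisfy them.

Conversely, suppose first that $A\neq0$. Then $A'$ and $B'$ are multiples of $A$, which proves (ii) for $k=0$. If $k\geq1$, the last identity and $(A',B')\neq0$ force $A'\neq0$, and then show that $(A,B)$ is proportional to $(A',B')$. Suppose now that $A=0$. Then $k\geq1$ and $B\ne0$, so $A'=0$ and $B'$ is a multiple of $B$. This is the case $a_y=0$.
\end{proof}

Fix a chain and a word $\bu\in X^n$. Let $\PP_\bu$ be the law of the random sequence $(y_1,y_2,\ldots)$ in which $y_r$ has conditional distribution $q(\bu y_1\ldots y_{r-1},y)\,m(dy)$.

\begin{prop}\label{PropNormal}
For almost every $\bu$ the law $\PP_\bu$ is exchangeable, and there are parameters $a^\bu,b^\bu$ and symmetric functions $\phi_\bu$ on the spaces $X^r$ such that almost everywhere
\begin{equation}\label{EqNormal}
U(\bu y_1\ldots y_{r-1},y_r)\cdots U(\bu,y_1)=\phi_\bu(\by)\,I(\bu y_1\ldots y_{r-1},y_r)\cdots I(\bu,y_1).
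\end{equation}
The marginals of $\PP_\bu$ are the measures $|\phi_\bu|^2m^r$.
\end{prop}

\begin{proof}
By (\ref{EqExch}) and the symmetry in Lemma \ref{LemLocal}, the left-hand side of (\ref{EqNormal}) is equivariant under permutations of $\by$. Its squared norm $\Phi(\by)$, which is a product of values of $q$, is therefore symmetric. So $\PP_\bu$ is exchangeable.

Let $q(\bu,y)>0$. If $y\notin X_d$, take $b^\bu_y=A(\bu,y)/\|A(\bu,y)\|$. If $y\in X_d$, de Finetti's theorem gives
$$
\PP_\bu(y_1=y_2=y)\geq\PP_\bu(y_1=y)^2>0 .
$$
Thus $q(\bu y,y)>0$, and Lemma \ref{LemExch}(ii) supplies $a^\bu_y$ and $b^\bu_y$. Where $q(\bu,y)=0$, choose the parameters arbitrarily.

Suppose that $\Phi(\by)>0$, and put $y=y_r$. By symmetry, $q$ is positive at every step of every rearrangement of $\by$. Rearrange $y_1,\ldots,y_{r-1}$ so that the copies of $y$ come first. This does not change the last pair $(A,B)$. Lemma \ref{LemExch}(i) lets us delete the letters different from $y$, one by one, at the cost of scalar factors. Repeated use of Lemma \ref{LemExch}(ii) then shows that $U(\bu y_1\ldots y_{r-1},y)$ is a multiple of the standard isometry with parameters $a_y^\bu,b_y^\bu$.

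Induction on $r$ gives (\ref{EqNormal}), with $\phi_\bu=0$ where $\Phi=0$. Both products in (\ref{EqNormal}) are equivariant, so $\phi_\bu$ is symmetric.
\end{proof}

\subsection{The triple of a chain}
Apply Proposition \ref{PropNormal} to the empty word. We get parameters $a,b$ and functions $\phi_n$ on $X^n$. By de Finetti's theorem,
$$
\PP_\emptyset=\PP_Q:=\int\delta^\infty\,Q(d\delta)
$$
for a unique probability measure $Q$ on $\Prob(X)$. We call $(Q,a,b)$ a \emph{triple of the chain}. Say that $Q$ is \emph{full} if, for each $n$, the marginal of $\PP_Q$ on $X^n$ has a strictly positive density $\Phi_n$ with respect to $m^n$. The point mass at $m$ is an example. Two chains are \emph{isomorphic} if $L'_n\theta_n=\theta_{n+1}L_n$ for some unitary operators $\theta_n$ commuting with $\Reg^n$.

\begin{thm}\label{ThmChains}
For every full $Q$ and all $a,b$, the formula
\begin{equation}\label{EqChain}
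U(\bx,y)=\sqrt{\Phi_{n+1}(\bx y)/\Phi_n(\bx)}\;I(\bx,y)
\end{equation}
defines a full chain with triple $(Q,a,b)$. Every full chain is isomorphic to the chain \textup{(\ref{EqChain})} built from its triple.
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{LemLocal} and \ref{LemExch}. For any chain, the component of $\zeta_0\in H_n$ at $\bx$ has norm $|\phi_n(\bx)|$. The central projections in Definition \ref{DefChain} are the indicators of subsets of $X^n$. So the chain is full exactly when $Q$ is full. In that case (\ref{EqNormal}) gives $U(\bx,y)=\phi_{n+1}(\bx y)\phi_n(\bx)^{-1}I(\bx,y)$. Multiplication by the symmetric functions $\phi_n/|\phi_n|$ is the required isomorphism.
\end{proof}

\begin{exmp}\label{ExCompact}
Let $G$ be compact, with normalized Haar measure. Let $z\in L^2(G)$ be a nonzero central function, and put $t=\|z\|^2$. Up to normalization and the order of the two factors of $\Gamma$, the representation $T_z$ of \cite{S1,S2} is the limit along
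$$
(L_nf)(w)=\frac{f(p_{n,n+1}(w))}{\sqrt{t+n}}\times
\begin{cases}z(g_{n+1}),&s(n+1)=n+1,\\1,&\text{otherwise.}\end{cases}
$$
Here $w=((g_1,\ldots,g_{n+1}),s)$. The projection $p_{n,n+1}$ deletes $n+1$ from its cycle and, if $s(n+1)=i\leq n$, replaces $g_i$ by $g_ig_{n+1}$.

Now $X=X_d$, and $E_y$ is spanned by the orthonormal matrix elements $e_{ij}$ of an irreducible representation of dimension $d$ with character $\chi_y=d^{-1/2}\sum_le_{ll}$. Since $e_{ij}(gh)=d^{-1/2}\sum_le_{il}(g)e_{lj}(h)$, we find $U=\sqrt q\,I$ with
$$
b_y=\chi_y,\qquad a_y=\langle z,\chi_y\rangle,\qquad q(\bx,y)\,m(\{y\})=\frac{|a_y|^2+k_y(\bx)}{t+n}.
$$
The last formula describes a P\'olya urn. So (c) holds, and $Q$ is the Dirichlet law with parameters $|a_y|^2$, see \cite{BM}.
\end{exmp}

\section{Realization over the space of colour sequences}
Fix a chain. For $\bx\in X^\infty$ write $\bx_n=(x_1,\ldots,x_n)$. On $X^\infty$ consider the probability measures
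$$
\PP^{(n)}=m^n(d\bu)\,\PP_\bu(d\by),\qquad\PP=\sum_{n\geq0}2^{-n-1}\PP^{(n)},
$$
and put $w_n=d\PP^{(n)}/d\PP$. Then
\begin{equation}\label{Eqw}
w_n=q(\bx_n,x_{n+1})\,w_{n+1},
\end{equation}
so the sets $\{w_n>0\}$ increase to a set of full measure. The measure $\PP^{(n)}$ is invariant under $S(n)\times S_{>n}$, where $S_{>n}$ is the group of finite permutations of $\{n+1,n+2,\ldots\}$. Hence $\PP$ is quasi-invariant under $S(\infty)$.

For almost every $\bx$ we have $q(\bx_n,x_{n+1})>0$ for all large $n$. Let $H_\bx$ be the inductive limit of the spaces $H_{\bx_n}$ along the isometries $U/\sqrt q$. The group $\Gamma^0$ acts in $H_\bx$, and $\sigma\in K$ maps $H_\bx$ to $H_{\sigma\bx}$. Inserting square roots of Radon--Nikodym derivatives, we obtain a unitary representation of $\Gamma$ in $\int^\oplus H_\bx\,\PP(d\bx)$. It depends only on the class of the measure.

Similarly, let $H^{a,b}_\bx$ be the limit along the standard isometries. For an \emph{arbitrary} probability measure $Q$ on $\Prob(X)$, denote by $T(Q,a,b)$ the representation of $\Gamma$ in
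$$
\int^\oplus H^{a,b}_\bx\,\PP_Q(d\bx).
$$
Its distinguished vector is the section defined by $1\in H_\emptyset=\C$. If $Q$ is the point mass at $\delta$, we write $T(\delta,a,b)$.

\begin{prop}\label{PropPath}
The limit $T$ of a chain is equivalent to the representation in $\int^\oplus H_\bx\,\PP(d\bx)$. If $(Q,a,b)$ is a triple of the chain, then $T$ contains $T(Q,a,b)$, with the same distinguished vector. This subrepresentation is all of $T$ if and only if the chain is full.
\end{prop}

\begin{proof}
For $f\in H_n$ put $(\iota_nf)(\bx)=\sqrt{w_n(\bx)}\,f(\bx_n)$. This is an isometry. It commutes with $\Gamma_n$ because $\PP^{(n)}$ is $S(n)$-invariant, and $\iota_{n+1}L_n=\iota_n$ by (\ref{Eqw}). For $N\geq n$, the range of $\iota_N$ contains $\sqrt{w_n}\,f(\bx_N)$ for every bounded $f\in H_N$, again by (\ref{Eqw}). As $N$ varies, these sections are dense among the sections supported on $\{w_n>0\}$. This proves the first claim.

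The set $\{w_0>0\}$ is invariant, and on it $\PP$ is equivalent to $\PP^{(0)}=\PP_Q$. By (\ref{EqNormal}), the symmetric functions $\phi_n/|\phi_n|$ identify $H^{a,b}_\bx$ with $H_\bx$ over this set, equivariantly. Finally, $w_0=|\phi_n|^2w_n$, so the set has full measure exactly when every $\phi_n$ is nonzero $m^n$-almost everywhere.
\end{proof}

A representation is \emph{multiplicity free} if its commutant is abelian.

\begin{lem}\label{LemAbelian}
The closure of an increasing union of multiplicity free subrepresentations is multiplicity free. In particular, every generalized regular representation is multiplicity free.
\end{lem}

\begin{proof}
Let $\Pi_n$ be the projections onto the subrepresentations, and let $R,R'$ lie in the commutant. The operators $\Pi_nR\Pi_n$ and $\Pi_nR'\Pi_n$ commute, are uniformly bounded, and converge strongly to $R$ and $R'$. Hence $RR'=R'R$. Each $\Reg^n$ is multiplicity free by the commutation theorem for $G_n$.
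\end{proof}

\section{Irreducible spherical representations}\label{SecSph}
Write $\delta_y=\delta(\{y\})$. The \emph{generalized Thoma set} is the standard Borel space
$$
\Omega(G)=\big\{\omega=(\delta,(\alpha^y,\beta^y)_{y\in X_d}):\ \delta\in\Prob(X),\ (\alpha^y,\beta^y)\in\delta_y\Omega\big\}.
$$
For $r\geq2$ put $p_r(\alpha,\beta)=\sum_i\alpha_i^r+(-1)^{r-1}\sum_i\beta_i^r$. The Thoma character of $S(\infty)$ attached to $(\alpha,\beta)\in\Omega$ is the product of the numbers $p_{|c|}(\alpha,\beta)$ over the nontrivial cycles $c$ of a permutation.

Let $\gamma\in\Gamma^0$, and let $\sigma$ be its column permutation. Then $\gamma=\prod_c\gamma_c$, where $c$ runs over the cycles of $\sigma$, fixed points included, and $\gamma_c$ involves only the indices in $c$. If $|c|=1$, then $\gamma_c\in G\times G$. For $y\in X_d$, any $\gamma_c$ acts in $E_y^{\otimes c}=V_y^{\otimes c}\otimes W_y^{\otimes c}$, the cycle permuting the factors $W_y$. Define
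\begin{equation}\label{EqPhi}
\begin{split}
\varphi_{\omega,b}(\gamma)={}&\prod_{|c|=1}\int_X\langle\gamma_cb_x,b_x\rangle\,\delta(dx)\\
&\times\prod_{|c|\geq2}\;\sum_{y\in X_d}p_{|c|}(\alpha^y,\beta^y)\,\langle\gamma_cb_y^{\otimes c},b_y^{\otimes c}\rangle ,
\end{split}
\end{equation}
and extend this function to $\Gamma$ by $\varphi_{\omega,b}(\gamma\kappa)=\varphi_{\omega,b}(\gamma)$, $\kappa\in K$.

\begin{prop}\label{PropSph}
\textup{(i)} The function $\varphi_{\omega,b}$ is positive definite and $K$-biinvariant. The associated cyclic representation $(T^{\omega,b},\xi_\omega)$ is irreducible, and its $K$-invariant vectors form the line $\C\xi_\omega$.

\textup{(ii)} We have $\varphi_{\omega,b}=\varphi_{\omega',b'}$ if and only if $\omega=\omega'$ and $\C b_x=\C b'_x$ for $\delta$-almost all $x$.

\textup{(iii)} For a probability measure $\nu$ on $\Omega(G)$, the representation $\int^\oplus T^{\omega,b}\,\nu(d\omega)$ is multiplicity free, the vector $(\xi_\omega)$ is cyclic, and its spherical function determines $\nu$. Two such integrals, with data $(\nu,b)$ and $(\nu',b')$, are equivalent \textup{(}disjoint\textup{)} if and only if the laws of $\varphi_{\omega,b}$ under $\nu$ and of $\varphi_{\omega,b'}$ under $\nu'$ are equivalent \textup{(}mutually singular\textup{)}.
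\end{prop}

In (iii) a function on $\Gamma$ is identified with its restriction to a countable subgroup which is dense in every $\Gamma_n$.

\begin{proof}
(i) For $\bx\in X^\infty$ let $E_\bx$ be the infinite tensor product of the $E_{x_i}$ with reference vector $b_\bx=\bigotimes b_{x_i}$. Define $S_\bx\subset S(\infty)$ as for finite words. The subgroup $D\rtimes S_\bx$ of $\Gamma^0$ acts in $E_\bx$. Given normalized characters $\psi_y$ of $S(\infty)$, $y\in X_d$, put
\begin{equation}\label{EqPsi}
\Psi_\bx(\gamma)=
\begin{cases}\langle\gamma b_\bx,b_\bx\rangle\prod_y\psi_y(\sigma|_{N_y(\bx)}),&\sigma\in S_\bx,\\0,&\sigma\notin S_\bx.\end{cases}
\end{equation}
This is a positive definite function on a subgroup, extended by zero, so it is positive definite on $\Gamma^0$.

Write $(\alpha^y,\beta^y)=\delta_y\omega_y$, and let $\psi_y$ be the Thoma character of $\omega_y$. The condition $\sigma\in S_\bx$ means that each nontrivial cycle $c$ has a single colour $y\in X_d$. Under $\delta^\infty$ the probability that $c$ has colour $y$ is $\delta_y^{|c|}$, and different cycles are independent. Therefore
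\begin{equation}\label{EqAverage}
\int\Psi_\bx(\gamma)\,\delta^\infty(d\bx)=\varphi_{\omega,b}(\gamma).
\end{equation}
Thus $\varphi=\varphi_{\omega,b}$ is positive definite on $\Gamma^0$. It is invariant under conjugation by $K$, so its cyclic representation extends to $\Gamma$, with $K$ fixing $\xi_\omega$.

By (\ref{EqPhi}), $\varphi$ is multiplicative on elements of $\Gamma^0$ involving disjoint sets of indices. Testing on the total set $\Gamma^0\xi_\omega$, we obtain the weak convergence
\begin{equation}\label{EqWeak}
\frac1{N!}\sum_{\kappa\in K_N}T^{\omega,b}(\kappa\gamma\kappa^{-1})\longrightarrow\varphi(\gamma)\cdot1,\qquad\gamma\in\Gamma^0 .
\end{equation}
Applying this to $\xi_\omega$ shows that the projection onto the $K$-invariant vectors maps $\gamma\xi_\omega$ to $\varphi(\gamma)\xi_\omega$. It therefore has rank one. An operator from the commutant preserves the line $\C\xi_\omega$, so it is a scalar.

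(ii) Suppose that the functions are equal. Restrict them to $G\times G$ and apply (C) with $\mu=\delta+\delta'$. The sections $\sqrt{d\delta/d\mu}\,b$ and $\sqrt{d\delta'/d\mu}\,b'$ define the same state on the decomposable operators. Hence $\delta=\delta'$ and $\C b_x=\C b'_x$ almost everywhere.

Next take $\gamma=((g,e,\ldots,e),(12\ldots r))$. Let $\varrho_y$ be the density operator on $V_y$ defined by $b_y$. The Schmidt decomposition of $b_y$ gives
$$
\varphi_{\omega,b}(\gamma)=\sum_yp_r(\alpha^y,\beta^y)\tr(\pi_y(g)\varrho_y^r).
$$
Since the $\pi_y$ are pairwise inequivalent and $\varrho_y^r\neq0$, this function of $g$ determines every $p_r(\alpha^y,\beta^y)$. These numbers, for $r\geq2$, determine $(\alpha^y,\beta^y)$. The converse is clear from (\ref{EqPhi}).

(iii) By (\ref{EqWeak}), multiplication by $\varphi_{\omega,b}(\gamma)$ belongs to the von Neumann algebra of the direct integral. By (ii), countably many of these functions separate the points of $\Omega(G)$, so the algebra contains all diagonal operators. Since the fibres are irreducible, the commutant is the diagonal algebra, and $(\xi_\omega)$ is cyclic. The measure $\nu$ is recovered from the joint distribution of the limits in (\ref{EqWeak}).

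For the last claim, repeat this argument for the direct integral over the sum of the two laws. Both representations are cut out of it by diagonal projections, and these are central.
\end{proof}

\section{Description of the spectral measures}

\subsection{The representations of Kerov, Olshanski and Vershik}\label{SecKOV}
For $z\in\C\cup\{\infty\}$, the representation $T_z$ of $S(\infty)\times S(\infty)$ is the limit of the spaces $\ell^2(S(k))$ along the maps
$$
f\longmapsto(|z|^2+k)^{-1/2}\Big(z+\sum_{i=1}^k(i,k+1)\Big)f,
$$
with the same conventions as in (\ref{EqStd}). Let $\zeta_z$ be its distinguished vector. The character of any unit $K$-invariant vector is the integral of the Thoma characters against a unique probability measure on $\Omega$, its spectral measure. For $\zeta_z$ this measure is $P_z$, and $P_z=P_{\bar z}$. We use the following results of \cite{KOV}; see \S0.3 and \S0.5 there, and \cite[\S3.4]{O2}.
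\begin{enumerate}
\item[(K1)] If $z\notin\Z$, then $\zeta_z$ is cyclic. In this case we set $\eta_z=\zeta_z$ and $\widetilde P_z=P_z$.
\item[(K2)] If $z\in\Z$, then $T_z$ has a cyclic unit $K$-invariant vector $\eta_z$. Its spectral measure $\widetilde P_z$ is equivalent to the sum of the Lebesgue measures on the faces
$$
\{\alpha_1+\ldots+\alpha_l+\beta_1+\ldots+\beta_{l'}=1\},\qquad l-l'=z,\quad(l,l')\neq(0,0).
$$
\item[(K3)] The measures $\widetilde P_z$ and $\widetilde P_{z'}$ are mutually singular unless $z'\in\{z,\bar z\}$.
\end{enumerate}
Statement (K3) includes $z=\infty$. Indeed, $P_\infty$ is the point mass at $\alpha=\beta=0$, while $\sum(\alpha_i+\beta_i)=1$ almost surely for finite $z$, by (K2) and \cite{BO}. Since $\eta_z$ is cyclic, $P_z\ll\widetilde P_z$.

\subsection{The main theorem}
Let $F$ be a finite subset of $X_d$. Take independent random points $\omega_y\in\Omega$, with law $\widetilde P_{a_y}$ for $y\in F$ and law $P_{a_y}$ for $y\notin F$. Denote by $P^F_{\delta,a}$ the law of $(\delta,(\delta_y\omega_y)_y)\in\Omega(G)$. Fix positive weights $c_F$ with sum $1$, and put
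$$
P^F_{Q,a}=\int P^F_{\delta,a}\,Q(d\delta),\qquad P_{Q,a}=P^\emptyset_{Q,a},\qquad\Sigma_{Q,a}=\sum_Fc_FP^F_{Q,a}.
$$
The measure $P_{Q,a}$ is the one described by (\ref{EqIntro}). If no $a_y$ is an integer, then $\Sigma_{Q,a}=P_{Q,a}$. For a point mass $Q$ we write $\Sigma_{\delta,a}$.

\begin{thm}\label{ThmMain}
Let $G$ be a second countable locally compact group, and let $T$ be the limit of any chain, with triple $(Q,a,b)$. Then
\begin{equation}\label{EqMain1}
\langle T(\gamma)\zeta_0,\zeta_0\rangle=\int_{\Omega(G)}\varphi_{\omega,b}(\gamma)\,P_{Q,a}(d\omega),\qquad\gamma\in\Gamma .
\end{equation}
If the chain is full, then $T$ has the multiplicity free decomposition
\begin{equation}\label{EqMain2}
T\cong\int_{\Omega(G)}^\oplus T^{\omega,b}\,\Sigma_{Q,a}(d\omega).
\end{equation}
Both formulas also hold for $T=T(Q,a,b)$ with arbitrary $Q$, $a$ and $b$.
\end{thm}

\begin{proof}
By Proposition \ref{PropPath} it is enough to treat $T(Q,a,b)$. For $\PP_Q$-almost every $\bx$, each $N_y(\bx)$ is empty or infinite. Enumerate the infinite ones in increasing order. Formulas (\ref{EqIns}) and (\ref{EqStd}) show that the limit of the subspaces $H^\circ_{\bx_n}$ is
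$$
H^\circ_\bx=E_\bx\otimes\bigotimes_{y:\,N_y(\bx)\neq\emptyset}H(T_{a_y})\subset H^{a,b}_\bx,
$$
where the last product has reference vectors $\zeta_{a_y}$. For a finite set $F\subset X_d$ define the section
$$
\eta^F(\bx)=b_\bx\otimes\bigotimes_{y\in F}\eta_{a_y}\otimes\bigotimes_{y\notin F}\zeta_{a_y},
$$
omitting the colours absent from $\bx$. Then $\eta^\emptyset=\zeta_0$. An element of $K$ changes the enumeration of each $N_y$ by a finite permutation, so $\eta^F$ is $K$-invariant.

We compute its spherical function. For $\gamma\in\Gamma^0$, the description of the action after (\ref{EqCirc}) shows that $\langle\gamma\eta^F(\bx),\eta^F(\bx)\rangle$ equals (\ref{EqPsi}), where $\psi_y$ is the character of the vector chosen in $T_{a_y}$. Expand each $\psi_y$ in Thoma characters and apply (\ref{EqAverage}). This gives
$$
\langle T(\gamma)\eta^F,\eta^F\rangle=\int\varphi_{\omega,b}(\gamma)\,P^F_{Q,a}(d\omega).
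$$
The case $F=\emptyset$ is (\ref{EqMain1}). By Proposition \ref{PropSph}(iii), the subrepresentation $T^F$ generated by $\eta^F$ is multiplicity free and equivalent to $\int^\oplus T^{\omega,b}\,P^F_{Q,a}(d\omega)$.

We now show that the $T^F$ increase with $F$ and exhaust $T$. The sequences used to obtain (C), acting through the $i$th left copy of $G$, converge in every fibre. So multiplication by any bounded function of $x_i$ belongs to $T(\Gamma)''$, and hence so does $L^\infty(X^\infty,\PP_Q)$. Consequently the space of $T^F$ is the direct integral of the closed spans $H^F_\bx$ of the sets $\Gamma^0\eta^F(\bx)$.

The group $D$ acts irreducibly in $E_\bx$. Thus the von Neumann algebra of $D\rtimes S_\bx$ in $H^\circ_\bx$ contains all operators on $E_\bx$, and therefore also the right action of $S(\infty)$ on each $H(T_{a_y})$. Being $K$-invariant and cyclic, $\eta_{a_y}$ is cyclic for the right action alone. It follows that
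$$
H^F_\bx\supset E_\bx\otimes\bigotimes_{y\in F}H(T_{a_y})\otimes\bigotimes_{y\notin F}\zeta_{a_y}.
$$
So the spaces $H^F_\bx$ increase with $F$. The closure of their union contains $H^\circ_\bx$ and is invariant under column permutations, hence equals $H^{a,b}_\bx$.

By Lemma \ref{LemAbelian}, $T$ is multiplicity free. It is quasi-equivalent to $\bigoplus_FT^F$, and so to the right-hand side of (\ref{EqMain2}). Quasi-equivalent multiplicity free representations are equivalent \cite[\S5.4]{D1}.
\end{proof}

\begin{rem}
For the chain of Example \ref{ExCompact} with $G$ finite, (\ref{EqMain1}) is \cite[Theorem 10.2]{S1}. The factors are printed there as $P_{z_l}$; they should be read as $P_{a_l}$, in agreement with \cite[Theorem 8.1]{S1}.

This chain is full when all $a_y\neq0$. In general, let $Q_\bu$ be the Dirichlet law with parameters $|a_y|^2+k_y(\bu)$, so that $\PP_\bu=\PP_{Q_\bu}$. On the cylinder $\{\bx_n=\bu\}$ the measures $\PP^{(n)}$ and $\PP_{Q_\bu}$ are equivalent, and the translates of this cylinder exhaust $\PP_{Q_\bu}$. Hence $\PP$ is equivalent to $\PP_{Q'}$, where $Q'$ is any mixture of all the $Q_\bu$ with positive weights. Since $U=\sqrt q\,I$, formula (\ref{EqMain2}) holds with $Q'$ in place of $Q$.
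\end{rem}

\begin{rem}
Locality cannot be dropped, even for trivial $G$. Take any character of $S(\infty)$ whose restriction to each $S(n)$ contains all irreducible characters. In its spherical representation, the spans of the orbits of the spherical vector under $S(n)\times S(n)$ are copies of $\Reg^n$, and their inclusions satisfy (a) and (c).
\end{rem}

\subsection{Equivalence and disjointness}
Given $(a,b)$ and $(a',b')$, let $Z$ be the set of colours $x$ such that $\C b_x=\C b'_x$ and, if $x\in X_d$, also $a'_x\in\{a_x,\bar a_x\}$. Put $\mathcal Z=\{\delta:\delta(Z)=1\}$.

\begin{thm}\label{ThmEquiv}
The representations $T(Q,a,b)$ and $T(Q',a',b')$ are disjoint if and only if the restrictions of $Q$ and $Q'$ to $\mathcal Z$ are mutually singular. They are equivalent if and only if $Q$ is equivalent to $Q'$ and $Q(\mathcal Z)=1$. For full $Q$ the last condition means that $m(Z)=1$.
\end{thm}

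\begin{proof}
By (\ref{EqMain2}) and Proposition \ref{PropSph}(iii), we have to compare two laws of a random spherical function. By Proposition \ref{PropSph}(ii), this function determines $\omega$, and $\delta$ has law $Q$ or $Q'$. Given $\delta\in\mathcal Z$, the two conditional laws coincide.

Over the complement of $\mathcal Z$ the two laws are mutually singular. Indeed, if $\C b_x\neq\C b'_x$ on a set of positive $\delta$-measure, then $\varphi_{\omega,b}$ is not of the form $\varphi_{\omega',b'}$. Otherwise $\delta_y>0$ for one of the countably many $y$ with $a_y'\notin\{a_y,\bar a_y\}$, and by (K3) the point $(\alpha^y,\beta^y)/\delta_y$ separates the laws. This proves the first two claims. The third holds because $\int\delta\,Q(d\delta)$ is equivalent to $m$.
\end{proof}

\section{Spectral decomposition for an arbitrary chain}\label{SecGeneral}
If a chain is not full, a colour present in $\bu$ may never be inserted again. For instance, let $G=\Z/2\Z$, and let $L_n$ add the constant function in position $(n+1,n+1)$. Then entries carrying the sign character keep their number forever. We show that finitely many such entries are the only new feature.

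For $\bv\in X^r$ let $R_\bv$ be the representation of $\Gamma_r$ in the sum of the spaces $H_{\bv'}$ over the distinct rearrangements $\bv'$ of $\bv$. It is a finite sum of irreducible representations, since this is already true of its restriction to $D_r$. Let $\Gamma_{>r}\cong\Gamma$ be the subgroup acting on the indices greater than $r$. For representations $R$ of $\Gamma_r$ and $T'$ of $\Gamma$, denote by $R\circ T'$ the representation of $\Gamma$ induced from the representation $R\otimes T'$ of $\Gamma_r\times\Gamma_{>r}$. The cosets of this subgroup are indexed by pairs of $r$-element subsets of $\N$.

\begin{thm}\label{ThmGeneral}
Every generalized regular representation is multiplicity free. It is a direct integral, over the ergodic components of $\PP$, of representations of the form
\begin{equation}\label{EqGeneral}
R_\bv\circ T(\delta,a,b)\cong\bigoplus_{R}\int_{\Omega(G)}^\oplus R\circ T^{\omega,b}\;\Sigma_{\delta,a}(d\omega).
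\end{equation}
Here $r\geq0$, $\bv\in X^r$, $\delta$, $a$ and $b$ depend on the component, and $R$ runs over the irreducible summands of $R_\bv$. All the representations $R\circ T^{\omega,b}$ are irreducible.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{LemAbelian}, and the equivalence in (\ref{EqGeneral}) follows from Theorem \ref{ThmMain}. Write $[r]=\{1,\ldots,r\}$. The only finite orbit of $\diag S_{>r}$ on pairs of $r$-element sets is $([r],[r])$. So its invariant vectors in $R\circ T^{\omega,b}$ form the subspace $H(R)\otimes\xi_\omega$. This subspace is irreducible under $\Gamma_r$ and generates the representation, which is therefore irreducible.

A quasi-invariant probability measure for a countable group on a standard Borel space is an integral of ergodic ones with the same Radon--Nikodym cocycle \cite{GS}. By Proposition \ref{PropPath}, it remains to identify the representation in $\int^\oplus H_\bx\,\PP'(d\bx)$ for almost every ergodic component $\PP'$ of $\PP$.

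\emph{Step 1: the parameters are constant.}
Almost everywhere on $\{w_n>0\}$, and for all $N\geq n$, the operator $U(\bx_N,x_{N+1})$ is a nonzero multiple of a standard isometry with parameters $a^\bu,b^\bu$, where $\bu=\bx_n$. By de Finetti's theorem and the law of large numbers, $\bx$ has a limiting empirical distribution $\delta$. Likewise, the pairs $(x_{N+1},\C b^\bu_{x_{N+1}})$ have as limiting empirical distribution the image of $\delta$ under $y\mapsto(y,\C b^\bu_y)$. If $y\in X_d$ and $\delta_y>0$, then $a^\bu_y$ can be read off from $U$ at any late occurrence of $y$.

A finite permutation of $\bx$ changes only finitely many of the pairs $(A,B)(\bx_N,x_{N+1})$. So all these data are invariant functions of $\bx$, and they are constant $\PP'$-almost everywhere. This defines $\delta$, $a$ and $b$. De Finetti's theorem now gives the following.
\begin{enumerate}
\item[(F)] Let $M\subset\N$ be finite. A complex measure which is absolutely continuous with respect to $\PP'$, and invariant under the permutations fixing $M$ pointwise, is the product of a measure on $X^M$ and $\delta^{\N\setminus M}$.
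\end{enumerate}
In particular, (F) applies to $w_n\PP'$ with $M=[n]$. Therefore, $\PP'$-almost everywhere on $\{w_n>0\}$ and for $N\geq n$, we have $U/\sqrt q=\theta_N(\bx)I$ at $(\bx_N,x_{N+1})$. Here $|\theta_N|=1$, and $I$ has the fixed parameters $a,b$.

Let $\ell_\bx$ be the inductive limit of copies of $\C$ along multiplication by the $\theta_N(\bx)$. Then $H_\bx=H^{a,b}_\bx\otimes\ell_\bx$. Since $\theta_N$ is $S(N)$-invariant, the identity maps of $\C$ at high levels define an action of $S(\infty)$ on this field of lines, in which stabilizers of points act trivially. We get a unitary representation of $S(\infty)$ in $\mathcal L=\int^\oplus\ell_\bx\,\PP'(d\bx)$.

Choose $n$ with $w_n\PP'\neq0$. As in (\ref{EqNormal}), the products $\theta_n\cdots\theta_{N-1}$ are symmetric in $x_{n+1},\ldots,x_N$. So the section equal to $\sqrt{w_n}$ at level $n$ is a nonzero $S_{>n}$-invariant vector of $\mathcal L$.

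\emph{Step 2: a section with disjoint translates.}
Let $\mathcal L_M$ be the space of vectors invariant under the permutations fixing $M$ pointwise, and let $\Pi_M$ be the projection onto it. We claim that
\begin{equation}\label{EqProj}
\Pi_{M'}\Pi_M=\Pi_{M\cap M'}.
\end{equation}
For $h\in\mathcal L_M$, the vectors $\Pi_{M'}h$ and $\Pi_{M\cap M'}h$ are the limits of the averages of $\sigma h$ over the permutations $\sigma$ of $[N]\setminus M'$ and of $[N]\setminus(M\cap M')$, respectively. In both averages $\sigma h$ depends only on the restriction of $\sigma$ to $M\setminus M'$. The total variation distance between the two distributions of this restriction tends to zero, which proves (\ref{EqProj}).

Let $r$ be the least integer with $\mathcal L_{[r]}\neq0$, and take a nonzero $h\in\mathcal L_{[r]}$. Suppose that $M=\sigma[r]\neq[r]$. By (\ref{EqProj}) and the minimality of $r$, we have $\mathcal L_{[r]}\perp\mathcal L_M$. Hence the complex measure $\langle h(\bx),(\sigma h)(\bx)\rangle\,\PP'(d\bx)$ annihilates every product of a bounded function of $(x_i)_{i\in[r]}$ and a bounded function of $(x_i)_{i\in M}$. By (F), applied to $[r]\cup M$, this measure is zero. Thus $h$ and $\sigma h$ have disjoint supports.

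\emph{Step 3: the induced representation.}
Let $Y$ be the union of the supports of the sections $\sigma h$, $\sigma\in S(r)$. Its translates, indexed by the $r$-element subsets of $\N$, are disjoint. By ergodicity they cover almost all of $X^\infty$, and $S(r)\times S_{>r}$ acts ergodically on $Y$. So $\bx_r$ is constant on $Y$ up to rearrangement. Using (F), and multiplying $h$ by a function of $\bx_r$, we may assume that $|h|^2\PP'$ is the product of the point mass at some $\bv\in X^r$ and $\delta^\infty$. No $v_i$ is an atom of $\delta$, since otherwise the supports of $h$ and $(i,r+1)h$ would overlap.

The section $h$ is invariant under $S_{>r}$ and under the stabilizer of $\bv$ in $S(r)$. Its translates therefore trivialize the lines $\ell_\bx$ over $Y$, equivariantly for $S(r)\times S_{>r}$. Almost every point of $Y$ has the form $\bv'\by$, where $\bv'$ is a rearrangement of $\bv$ and no $v_i$ occurs in $\by$. The insertion operators after level $r$ do not touch the first $r$ rows. Hence $H^{a,b}_{\bv'\by}$ is an orthogonal sum indexed by the set of columns in which the first $r$ rows have their entries. The summand indexed by $[r]$ is $H_{\bv'}\otimes H^{a,b}_\by$.

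The sections over $Y$ with values in this summand form the representation $R_\bv\otimes T(\delta,a,b)$ of $\Gamma_r\times\Gamma_{>r}$. Its translates, indexed by the pairs of $r$-element sets, are pairwise orthogonal and span $\int^\oplus H_\bx\,\PP'(d\bx)$. This space therefore carries $R_\bv\circ T(\delta,a,b)$.
\end{proof}

\section{The point process}\label{SecProcess}
We finish with the full chains closest to those of \cite{S1}. Let $a_y\in\C\setminus\Z$, $y\in X_d$, satisfy $\sum|a_y|^2<\infty$. If $m(X\setminus X_d)>0$, let $m_0$ be the normalized restriction of $m$ to $X\setminus X_d$, and fix $t_0>0$. Otherwise put $t_0=0$ and omit the terms with index $0$ below. Set $t=t_0+\sum|a_y|^2$.

Take independent gamma variables $s_0$ and $s_y$ with shape parameters $t_0$ and $|a_y|^2$. Let $s$ be their sum, and let $Q$ be the law of
$$
\delta=\frac1s\Big(s_0m_0+\sum_{y\in X_d}s_y\varepsilon_y\Big),
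$$
where $\varepsilon_y$ is the point mass at $y$. Almost surely $\delta$ is equivalent to $m$, so $Q$ is full. For any $b$, Theorems \ref{ThmChains} and \ref{ThmMain} give a generalized regular representation of spectral type $P_{Q,a}$.

To $\omega\in\Omega(G)$ assign the configuration of the points $(y,\alpha_i^y)$ and $(y,-\beta_i^y)$ in $X_d\times(\R\setminus\{0\})$, discarding zeros. We lift it by multiplying all the real coordinates by one and the same independent gamma variable with shape parameter $t$. For the trivial group and $z\in\C\setminus\Z$, the lifting of $P_z$ with $t=|z|^2$ is the determinantal process with the Whittaker kernel $\mathcal K^z$; see \cite{B,BO}.

\begin{thm}\label{ThmProcess}
The lifting of $P_{Q,a}$ is determinantal. Its correlation functions are
$$
\widetilde\rho_n\big((y_1,u_1),\ldots,(y_n,u_n)\big)=\det\Big[\mathbf 1_{y_i=y_j}\,\mathcal K^{a_{y_i}}(u_i,u_j)\Big]_{i,j=1}^n .
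$$
\end{thm}

\begin{proof}
The sum $s$ has the gamma distribution with shape parameter $t$, and it is independent of $\delta$. We may therefore use $s$ itself for the lifting. By (\ref{EqIntro}), the lifted point on level $y$ is $s\delta_y\omega_y=s_y\omega_y$. These points are independent for different $y$, and each is the lifting of $P_{a_y}$. The correlation functions are thus products of Whittaker determinants over the levels.
\end{proof}

In \cite[Theorem 11.2]{S1} each level is multiplied by its own gamma variable, which leads to a Dirichlet integral of determinants. Using a common variable removes the integral.

\begin{thebibliography}{99}
\bibitem{BM} D. Blackwell, J. B. MacQueen, \emph{Ferguson distributions via P\'olya urn schemes}, Ann. Statist. 1 (1973), 353--355.
\bibitem{B} A. Borodin, \emph{Harmonic analysis on the infinite symmetric group, and the Whittaker kernel}, St. Petersburg Math. J. 12 (2001), 733--759.
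\bibitem{BO} A. Borodin, G. Olshanski, \emph{Point processes and the infinite symmetric group}, Math. Res. Lett. 5 (1998), 799--816.
\bibitem{D1} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{D2} J. Dixmier, \emph{Von Neumann algebras}, North-Holland, 1981.
\bibitem{DN} A. V. Dudko, N. I. Nessonov, \emph{Invariant states on the wreath product}, arXiv:0903.4987.
\bibitem{GS} G. Greschonig, K. Schmidt, \emph{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. 84/85 (2000), 495--514.
\bibitem{HH} A. Hora, T. Hirai, \emph{Harmonic functions on the branching graph associated with the infinite wreath product of a compact group}, Kyoto J. Math. 54 (2014), 775--817.
\bibitem{KOV} S. Kerov, G. Olshanski, A. Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. 158 (2004), 551--642.
\bibitem{L} A. Lieberman, \emph{The structure of certain unitary representations of infinite symmetric groups}, Trans. Amer. Math. Soc. 164 (1972), 189--198.
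\bibitem{O1} G. Olshanski, \emph{Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$}, Leningrad Math. J. 1 (1990), 983--1014.
\bibitem{O2} G. Olshanski, \emph{An introduction to harmonic analysis on the infinite symmetric group}, arXiv:math/0311369.
\bibitem{S1} E. Strahov, \emph{Generalized regular representations of big wreath products}, Israel J. Math. (2025); arXiv:2303.11671. Theorem numbers refer to the arXiv version.
\bibitem{S2} E. Strahov, \emph{Probability measures on families of partitions related to harmonic analysis on big wreath products}, arXiv:2505.08394.
\end{thebibliography}
\end{document}
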